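# When is the solvability complexity index independent of the machine model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann and Pauly showed that, from two limits on, algebraic BSS machines and Type-2 machines need the same number of limits to compute a real function. We determine exactly which instruction sets have this property. For every finite set of computable operations, either the two hierarchies agree at all levels n ≥ 2, or they differ at every level n ≥ 1. When real constants are allowed, they agree for all real-analytic and all o-minimal instruction sets, but one C^∞ operation can separate them. For the original algebraic model we also give an exact comparison at the remaining level n = 1.

## 1. Introduction

### Setting

Let ℝ* be the disjoint union of the spaces ℝ^d. A *signature* S is a finite set of continuous real functions on open subsets of Euclidean spaces, containing the *basic operations* 0, 1, ½, +, −, ×. An *S-machine* is a Blum–Shub–Smale (BSS) machine with these operations, exact sign tests, integer index registers, and no other constants.

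"Computable" always refers to computable analysis (TTE). A signature is *computable* if its operations are computable and their domains are c.e. unions of rational open boxes. Every signature is computable relative to some oracle.

Let Ω ⊆ ℝ* be arbitrary and f: Ω → ℝ. An *n-tower* for f is a function F: ℕⁿ × Ω → ℝ such that

$$f(x)=\lim_{i_1\to\infty}\cdots\lim_{i_n\to\infty}F(i_1,\dots,i_n,x)\qquad(x\in\Omega),$$

where all inner limits exist. We use four versions of Hansen's solvability complexity index [5]. Each is the least n for which f has an n-tower of the stated kind, or ∞ if there is none.

| Index | The tower is |
|---|---|
| $\mathrm{SCI}_S(f)$ | computed by an S-machine |
| $\mathrm{SCI}_{\rm TTE}(f)$ | computable |
| $\mathrm{SCI}^{\mathbb R}_S(f)$ | computed by an S-machine with finitely many arbitrary real constants |
| $\mathrm{Bai}(f)$, the Baire class | continuous |

As in [11], inputs are finite tuples. Tuple-valued outputs are treated coordinatewise, with the length as one more coordinate.

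### Previous results

For the algebraic BSS signature, Neumann and Pauly [11, §7] proved

$$\max(2,\mathrm{SCI}_S(f))=\max(2,\mathrm{SCI}_{\rm TTE}(f)).\tag{1}$$

They state that the indices are equal whenever either is at least 2. That wording is slightly too strong, and (1) is what their argument gives. The characteristic function of ℚ has a BSS 1-tower, but its TTE index is 2.

For general signatures, machine-computable functions are known to be Δ⁰₂-measurable (Pauly, in [4]). For computable operations they are Weihrauch reducible to closed choice on ℕ [11, §3]. These bounds compare the indices only with a loss of one limit.

The proof of (1) in [11] uses algorithms for prime ideals of ℚ[X₁,…,X_d], so it does not apply to operations such as exp or sin. Recent work of Sorg [15] relates other notions of tower to Baire classes and Weihrauch ranks. I know of no earlier result deciding (1) for a signature with a transcendental function.

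### New results

Identify x ∈ ℝ^d with the oracle {(j,q) : q ∈ ℚ, q < x_j}. Put

$$Z(x)=\{t : t\text{ is an }S\text{-term that is defined at }x\text{, and }t(x)=0\}.$$

Call S **tame** if it is computable and, for every x ∈ ℝ*, the set Z(x) is c.e. in x. No uniformity in x is required. Call S *tame relative to A* if it is A-computable and every Z(x) is c.e. in x ⊕ A. Removing non-basic operations or adding computable constants preserves tameness.

**Theorem A (dichotomy).**

1. If S is tame, then (1) holds for every f.
2. If S is computable but not tame, then for every n ≥ 1 there is a total f: ℝ* → {0,1} with $\mathrm{SCI}_S(f)=n$ and $\mathrm{SCI}_{\rm TTE}(f)=n+1$.
3. For an arbitrary signature, the same dichotomy holds for $\mathrm{SCI}^{\mathbb R}_S$ and Bai, with "tame relative to some oracle" in place of "tame".

Thus agreement at any one level n ≥ 1 forces agreement at all levels n ≥ 2.

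**Theorem B (analytic operations).**

1. If S is A-computable and its operations are real analytic, then S is tame relative to the jump A′. Hence, for every real-analytic signature and every f,
$$\max(2,\mathrm{SCI}^{\mathbb R}_S(f))=\max(2,\mathrm{Bai}(f)).$$
2. Let S be computable, with real-analytic operations defined everywhere. Then (1) holds for all f if and only if S-machines with computable constants decide only recursive subsets of ℕ.
3. Part 1 is sharp in two ways. Adding a suitable computable entire function to the basic operations gives a signature that is tame only relative to oracles computing ∅′. Adding a suitable computable C^∞ function gives one that is tame relative to no oracle.

The next theorem uses a weak form of Schanuel's conjecture, which is the case N = 0.

> **(WS)** There is N such that trdeg ℚ(z₁,…,z_m, e^{z₁},…,e^{z_m}) ≥ m − N for all m and all ℚ-linearly independent z₁,…,z_m ∈ ℂ.

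**Theorem C (o-minimal and elementary operations).**

1. If the structure (ℝ,<,S) is o-minimal, then S is tame relative to its first-order theory.
2. Assume (WS). Then the basic operations together with 1/x, √x (x > 0), exp, log, sin, cos and arctan form a tame signature.
3. Let S be computable and contain exp. Suppose that, for some n ≥ 1, every total function with an S-machine n-tower has a computable n-tower. Then it is decidable whether a closed term in the basic operations and exp equals 0.

By Tarski's theorem, C(1) and A(1) recover the Neumann–Pauly theorem. They also give unconditional transcendental instances of (1): Jones and Servi [6] found computable irrational α for which the real field with x^α is o-minimal and decidable.

C(2) is the only result here that rests on a conjecture. By C(3), proving its conclusion outright would settle the zero problem for exponential constants, which to my knowledge is open.

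Finally we treat level 1 in the algebraic model. Write rk(x) = trdeg ℚ(x). Define $f^\sharp(x,\mathrm{rk}(x))=f(x)$ on $\Omega^\sharp=\{(x,\mathrm{rk}(x)):x\in\Omega\}$.

**Theorem D (exact comparison for algebraic machines).** If the operations of S are semialgebraic over ℚ, then for every f,

$$\max(1,\mathrm{SCI}_S(f))=\max(1,\mathrm{SCI}_{\rm TTE}(f^\sharp)).$$

On ℝ^d the advice rk(x) takes d + 1 values, and this number is optimal. The function rk has an S-machine 1-tower, but ℝ^d cannot be covered by d sets on each of which rk has Baire class at most 1.

### Sources of the methods

Theorem A adapts Kihara's use of the Posner–Robinson theorem to decompose Borel functions [8]. It is related to Solecki's dichotomy [14]; see also [9]. Lemma 1 is an effective form of the classical Lebesgue–Hausdorff theorem (compare [1]), which we prove in the form we need. Lemma 3 is a desingularisation argument of the kind used by Wilkie [16]. The proof of C(2) follows the conditional zero tests of [2, 10, 13], and handles real parameters by minimising a predimension as in [17].

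## 2. Towers and the effective Borel hierarchy

We work on spaces ℕ^r × ℝ*. A Σ₁ predicate is a c.e. union of rational open boxes with fixed integer coordinates. A Π_k predicate is the negation of a Σ_k predicate. A Σ_{k+1} predicate has the form ∃j∈ℕ P, with P in Π_k.

The class Σ_k is closed under ∧, ∨, bounded quantifiers and ∃j∈ℕ. Boolean combinations of Σ_k predicates are both Σ_{k+1} and Π_{k+1}. At a fixed x, a Σ_k predicate defines a set of integers that is Σ⁰_k relative to x.

A real function f on a subset Ω of such a space is *Σ_k-computable* if the predicates f(x) > q and f(x) < q, for q ∈ ℚ, agree on Ω with Σ_k predicates. For k = 1 this is ordinary computability.

If G is computable and f₁,…,f_r are Σ_k-computable, then so is G(f₁,…,f_r), uniformly in all the data. This holds because G-preimages of rational half-lines are c.e. unions of boxes.

**Lemma 1.** A function f has a computable n-tower if and only if it is Σ_{n+1}-computable. If n ≥ 1, the tower can be taken to be the restriction of a total computable function.

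*Proof.* Suppose f = lim f_i, with the f_i uniformly Σ_k-computable. Then

$$f(x)>q\iff\exists r\in\mathbb Q\ \exists N\ \big(r>q\ \wedge\ \forall i\ge N\ \neg(f_i(x)<r)\big),$$

and symmetrically for f(x) < q. So f is Σ_{k+1}-computable. Induction gives the forward direction.

Conversely, let f be Σ_{k+1}-computable on Ω, with k ≥ 1. It suffices to find total, uniformly Σ_k-computable functions f_s converging to f on Ω. We can then repeat the construction for the function (s,x) ↦ f_s(x).

The predicate |f(x) − q| < 2^{−m} agrees on Ω with a Σ_{k+1} predicate. So there are a computable array of rationals q_{m,j} and uniformly Π_k sets C_{m,j} such that, for each m,

$$\Omega\subseteq\bigcup_jC_{m,j},\qquad |f-q_{m,j}|<2^{-m}\ \text{ on }\Omega\cap C_{m,j}.$$

Choose total, uniformly Σ_k-computable functions g_{m,j,s} with values in [0,1] that equal 1 on C_{m,j} and, at each other point, vanish for all large s. This is done as follows.

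- If k = 1, write the complement of C_{m,j} as a union of possibly empty boxes B_l. Let b_l ≥ 0 be computable and positive exactly on B_l. Take $\max(0,1-s\sum_{l\le s}b_l)$.
- If k ≥ 2, write the complement as a union of uniformly Π_{k−1} sets D_l. Take the indicator of the complement of D₀ ∪ … ∪ D_s.

Put

$$h_{m,s}=\sum_{j\le s}q_{m,j}\,g_{m,j,s}\prod_{l<j}(1-g_{m,l,s}).$$

Fix x ∈ Ω and m, and let j be least with x ∈ C_{m,j}. For large s, the value h_{m,s}(x) equals h_m(x) := q_{m,j}. Moreover |h_m(x) − f(x)| < 2^{−m}.

Let c_m be truncation to the interval [−2^{1−m}, 2^{1−m}], and put

$$f_s=h_{0,s}+\sum_{m<s}c_m(h_{m+1,s}-h_{m,s}).$$

These functions are total and uniformly Σ_k-computable. On Ω we have |h_{m+1} − h_m| < 2^{1−m}. Dominated convergence therefore gives $f_s\to h_0+\sum_m(h_{m+1}-h_m)=f$. ∎

Now let S be computable. By induction on terms, the predicates "t is defined at x", "t(x) > q" and "t(x) < q" are uniformly Σ₁. Here the inequalities include definedness. Hence "t ∈ Z(x)" is a Boolean combination of Σ₁ predicates.

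**Lemma 2.** Let S be computable and f: Ω → ℝ.

(a) $\mathrm{SCI}_S(f)\le\max(1,\mathrm{SCI}_{\rm TTE}(f))$.

(b) $\mathrm{SCI}_{\rm TTE}(f)\le\mathrm{SCI}_S(f)+1$.

(c) Let (X_e) be uniformly Π_m sets covering Ω, where m ≥ 1. Let U be a Σ₁ predicate with Z(x) = {t : U(e,t,x)} whenever x ∈ Ω ∩ X_e. Then $\mathrm{SCI}_{\rm TTE}(f)\le\max(m,\mathrm{SCI}_S(f))$.

*Proof.* (a) An S-machine can compare its inputs with rationals, so it can simulate a Turing machine with oracle x. Given a computable n-tower F with n ≥ 1, it can therefore output a dyadic rational within $2^{-i_n}$ of F(i₁,…,i_n,x). The innermost limit is unchanged.

(b) Let F be an S-machine n-tower. Along a fixed computation path, every real register holds a term in x. Enumerating the halting paths expresses F(i,x) > q, for x ∈ Ω, as

$$\text{a c.e. disjunction of finite conjunctions of }\Sigma_1\text{ conditions and conditions }t\in Z(x).\tag{2}$$

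The same holds for F(i,x) < q. Hence F is Σ₂-computable. By the first step in the proof of Lemma 1, f is Σ_{n+2}-computable. Now apply Lemma 1.

(c) Let n = max(m, SCI_S(f)), which we may assume finite. Adding dummy indices, take an S-machine n-tower F. In (2), replace each condition t ∈ Z(x) by U(e,t,x). This shows that (i,e,x) ↦ F(i,x) is computable on the set where x ∈ Ω ∩ X_e.

By Lemma 1, there is a Σ_{n+1} predicate P(e,x,q) that is equivalent to f(x) > q whenever x ∈ Ω ∩ X_e. Thus, on Ω,

$$f(x)>q\iff\exists e\,\big(x\in X_e\wedge P(e,x,q)\big).$$

The right side is Σ_{n+1}, because m ≤ n. Argue likewise for f(x) < q, and apply Lemma 1. ∎

Everything in this section relativises to an oracle.

## 3. Proof of Theorem A

### Part 1

Let U(e,t,y) be a universal Σ₁ predicate, and put

$$X_e=\{x:\forall t\ (t\in Z(x)\leftrightarrow U(e,t,x))\}.$$

The formula in parentheses is a Boolean combination of Σ₁ predicates. So the X_e are uniformly Π₂.

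We claim that they cover ℝ*. Fix x and an oracle program enumerating Z(x) from x. Turn it into a procedure on real inputs y of the same length, as follows.

- If x_j is rational, answer queries about coordinate j from the stored value of x_j.
- Otherwise, answer the query (j,q) by waiting until q < y_j or q > y_j is verified.

"The procedure enumerates t on input y" is a Σ₁ predicate, and at y = x it defines Z(x). So x lies in some X_e.

Lemma 2(c) with m = 2, together with Lemma 2(a), now gives (1).

### Part 2

We use two facts from computability theory.

**Posner–Robinson theorem** ([12], relativised; see [8, Theorem 2.4]). If E ≰_T B, then there is G ≥_T B with G′ ≤_T E ⊕ G.

**Uniform limit lemma.** For each n ≥ 1 there is a total {0,1}-valued Turing functional Γ such that, for all B and k,

$$B^{(n)}(k)=\lim_{i_1}\cdots\lim_{i_n}\Gamma^B(k,i_1,\dots,i_n).$$

For n = 1, run the k-th oracle program for i₁ steps. For the inductive step, note that such a run depends on finitely many oracle bits, and replace each bit by its approximations.

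From the oracle x, uniformly list the terms defined at x as $t^x_0,t^x_1,\dots$. Put

$$E(x)=\{l:t^x_l(x)=0\},\qquad J(x,y)=E(x)\oplus x\oplus y\quad(y\in\mathbb R).$$

One S-machine decides membership in J(x,y) for all x and y. To decide l ∈ E(x), it finds $t^x_l$, evaluates it exactly, and tests the result.

For x ∈ ℝ* and y,k ∈ ℝ, define f(x,y,k) = 1 if k ∈ ℕ and $k\in J(x,y)^{(n)}$. Let f be 0 on all other inputs. The uniform limit lemma gives SCI_S(f) ≤ n.

Suppose f had a computable n-tower. Since S is not tame, there is x such that Z(x) is not c.e. in x. Then E(x) ≰_T x. Choose G ≥_T x with G′ ≤_T E(x) ⊕ G, and choose a real y ≡_T G. Then J(x,y) ≥_T G′, so

$$J(x,y)^{(n)}\ge_TG^{(n+1)}.$$

On the other hand, $J(x,y)^{(n)}=\{k: f(x,y,k)>\tfrac12\}$, and its complement is $\{k:f(x,y,k)<\tfrac12\}$. By Lemma 1, both sets are Σ⁰_{n+1} relative to G. Post's theorem gives $J(x,y)^{(n)}\le_TG^{(n)}$, a contradiction.

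So SCI_TTE(f) ≥ n + 1. By Lemma 2(b), the two indices are exactly n and n + 1.

### Part 3

For a tuple c, define f_c(x,c) = f(x) on Ω × {c}. An oracle can be read from the digits of a real constant, and a function is continuous exactly when it is computable relative to some oracle. Writing oracles as superscripts, we obtain

$$\mathrm{SCI}^{\mathbb R}_S(f)=\min_{c,A}\mathrm{SCI}^A_S(f_c),\qquad \mathrm{Bai}(f)=\min_{c,A}\mathrm{SCI}^A_{\rm TTE}(f_c).$$

Both minima are unchanged if A ranges only over oracles above a fixed one. Also, tameness relative to an oracle passes to stronger oracles. So taking minima in the relativised Part 1 proves the positive case. Taking minima in Lemma 2(b) gives $\mathrm{Bai}\le\mathrm{SCI}^{\mathbb R}_S+1$ for every signature.

Now suppose S is tame relative to no oracle. Fix A₀ such that S is A₀-computable. Build f as in Part 2, using A₀ to list the defined terms. Then $\mathrm{SCI}^{\mathbb R}_S(f)\le n$.

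If Bai(f) ≤ n, then f has an A-computable n-tower for some A ≥_T A₀. Choose x with Z(x) not c.e. in x ⊕ A. Then E(x) ≰_T x ⊕ A, and the argument of Part 2 with G ≥_T x ⊕ A gives the same contradiction. Hence the indices are n and n + 1. ∎

## 4. Proof of Theorem B

Call a map *nice at u* if it is real analytic and computable on some rational open box containing u. A nice map on ℝ⁰ is a computable point. We need three closure properties, none of them uniformly.

- Compositions of nice maps are nice.
- Partial derivatives of nice maps are nice. On a smaller box the second derivatives have a rational bound, so difference quotients converge at a known rate.
- Suppose h is nice at u, h(u) = 0 and ∂_j h(u) ≠ 0. Let u′ be u with coordinate j deleted. Then u_j = ψ(u′) for some ψ that is nice at u′.

For the third property, take a small rational box around u on which h is strictly monotone in coordinate j and has opposite signs on the two corresponding faces. The unique zero ψ is analytic by the implicit function theorem. It is computable because the sign of h semidecides ψ < q and ψ > q.

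**Lemma 3.** For every x ∈ ℝ^d there are a subtuple u of x and a map γ, nice at u and with γ(u) = x, having the following property. Whenever g is nice at x and g(x) = 0, the function g∘γ vanishes near u.

*Proof.* Choose a shortest subtuple u such that x = γ(u) for some γ nice at u. Such subtuples exist, since x itself is one. If u is empty, the conclusion is trivial.

Otherwise suppose that g∘γ vanishes at u but not on any neighbourhood of u. By analyticity, some derivative $\partial^\alpha(g\circ\gamma)$ is nonzero at u. Take |α| minimal. Then |α| ≥ 1, so we can write $\partial^\alpha=\partial_j\partial^\beta$.

The function $h=\partial^\beta(g\circ\gamma)$ is nice at u, with h(u) = 0 and ∂_j h(u) ≠ 0. By the third closure property, x is the value of a nice map at the shorter tuple u′. This contradicts the choice of u. ∎

### Part 1

We treat A = ∅, since the proof relativises. Fix x. Take u and γ from Lemma 3, and a rational open box Q ∋ u on which γ is analytic and computable. Every term defined at x is nice at x.

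We claim that t ∈ Z(x) if and only if t is defined at x and there is a rational open box B with u ∈ B ⊆ Q such that

$$\text{there is no rational }v\in B\text{ at which }t(\gamma(v))\text{ is defined and nonzero.}\tag{3}$$

The forward direction is Lemma 3. For the converse, if t(x) is defined and nonzero, then t∘γ is defined and nonzero near u, so (3) fails for every B.

Condition (3) is a Π⁰₁ property of (t,B), so ∅′ decides it. The other conditions are c.e. in x. Thus Z(x) is c.e. in x ⊕ ∅′. The equality of indices follows from Theorem A(3).

### Part 2

We first show that **for every x there is a computable tuple c with Z(c) = Z(x)**.

Take u, γ and Q as above. All terms are now total, so each t∘γ is analytic on the connected set Q. By Lemma 3 and the identity theorem,

$$t\in Z(x)\iff t\circ\gamma\equiv0\text{ on }Q.$$

The terms with t∘γ ≢ 0 can be computably listed as t₀, t₁, …. Each set {v ∈ Q : t_j(γ(v)) ≠ 0} is dense and Σ₁, uniformly in j. So we can compute nested nondegenerate closed rational boxes Q_j, of diameter below 2^{−j}, with Q_j inside the j-th set. Their common point v is computable, and c = γ(v) satisfies Z(c) = Z(x).

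For computable c, the set Z(c) is co-c.e. It follows that S is tame if and only if Z(c) is recursive for every computable tuple c.

An S-machine with constants c decides Z(c). Conversely, if c is computable and Z(c) is recursive, then the sign of t(c) is computable from t. A Turing machine can then simulate any S-machine with constants c on integer inputs. So tameness is equivalent to the stated condition, and Theorem A finishes the proof.

### Part 3

*The entire function.* Let (k_s) be a computable enumeration of ∅′, and let σ be the entire function sin(πz)/(πz). Put

$$g(z)=\sum_s2^{-s}\sigma(z-k_s)^2.$$

Since $|\sigma(z)|\le e^{\pi|\operatorname{Im}z|}$, the function g is entire, and it is computable on ℝ. For k ∈ ℕ we have g(k) = 0 exactly when k ∉ ∅′. So if Z(0) is c.e. in A, then A computes ∅′.

*The smooth function.* For P ⊆ ℕ put $x_P=\sum_{j\in P}2\cdot3^{-j-1}$, and let

$$C=\{2k+x_P: P\subseteq\mathbb N,\ k\in\mathbb N\setminus P'\}.$$

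This set is obtained from disjoint translates of the Cantor set by removing a c.e. family of basic clopen pieces. So ℝ∖C is the union of a computable sequence of rational intervals (α_j, β_j).

Let $b_j(x)=\exp\big(-1/((x-\alpha_j)(\beta_j-x))\big)$ on the j-th interval, and b_j = 0 elsewhere. Compute rationals ε_j > 0 such that all derivatives of ε_j b_j of orders 0,…,j are bounded by 2^{−j}. Then $g=\sum_j\varepsilon_jb_j$ is computable and C^∞, and its zero set is C.

For any oracle A we have x_A ≤_T A, and g(2k + x_A) = 0 exactly when k ∉ A′. Hence Z(x_A) is not c.e. in x_A ⊕ A. ∎

## 5. Proofs of Theorems C(1) and D

In this section (ℝ,<,S) is o-minimal, with operations represented by their graphs. "Definable" means definable without parameters. We use the frontier theorem [3, Chapter 4, Theorem 1.8]: every nonempty definable set W satisfies $\dim(\overline W\setminus W)<\dim W$.

**Lemma 4.** Let V have minimal dimension among the definable sets containing x. For every definable Y, we have x ∈ Y if and only if V ∩ B ⊆ Y for some rational open box B ∋ x.

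*Proof.* The backward direction is clear. Suppose x ∈ Y but no such box exists, and put W = V∖Y. Then x lies in the definable set $\overline W\setminus W$. Its dimension is less than dim W ≤ dim V, contradicting the choice of V. ∎

### Theorem C(1)

Let Th be the theory of the structure. It decides whether an operation is defined on a given rational box and maps it into a given rational interval. So S is Th-computable.

Fix x and a formula defining a set V as in Lemma 4. Then t ∈ Z(x) if and only if, for some rational open box B ∋ x, the sentence "t is defined and zero on V ∩ B" belongs to Th. Hence Z(x) is c.e. in x ⊕ Th. ∎

### Theorem D

The definable sets are now the ℚ-semialgebraic sets. By Tarski's theorem, Th is decidable and dimensions are computable. For an integer polynomial P, let V_P be its real zero set.

We use two standard facts. A ℚ-semialgebraic set of dimension k contains only points with rk ≤ k. Also, each x lies in some V_P of dimension rk(x): take P to be the sum of squares of generators of the ideal of x over ℚ.

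*From S-machines to computable towers.* Let X_e run through the sets V_P × {k} with dim V_P ≤ k. They are uniformly Π₁ and cover Ω^♯. Let U(e,t,z) say that, for some rational open box B ∋ z, the term t is defined and zero on X_e ∩ B. This predicate is Σ₁.

If z = (x,k) ∈ Ω^♯ ∩ X_e, then rk(z) = k ≥ dim X_e. So Lemma 4 gives Z(z) = {t : U(e,t,z)}. An S-machine tower for f is also one for f^♯, ignoring the last input. Lemma 2(c) with m = 1 therefore gives

$$\mathrm{SCI}_{\rm TTE}(f^\sharp)\le\max(1,\mathrm{SCI}_S(f)).$$

*From computable towers to S-machines.* Let F be a computable n-tower for f^♯, with n ≥ 1. By Lemma 1 we may take F total.

For x ∈ ℝ^d, list the integer polynomials in d variables as P₀ = 0, P₁, …, and put

$$r_s(x)=\min\{\dim V_{P_j}:j\le s,\ P_j(x)=0\}.$$

An S-machine computes r_s(x), and r_s(x) = rk(x) for large s. In particular, rk has an S-machine 1-tower.

Let the machine output a dyadic rational within $2^{-i_n}$ of $F(i_1,\dots,i_n,x,r_{i_n}(x))$. Its innermost limit is that of F at (x, rk(x)). So it computes an n-tower for f.

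*Optimality.* Suppose ℝ^d = Y₁ ∪ … ∪ Y_d, with rk of Baire class at most 1 on each Y_i. Let R_k = {x ∈ ℝ^d : rk(x) = k}.

Each Y_i ∩ R_k is relatively F_σ in Y_i. So it equals Y_i ∩ H_{i,k} for some F_σ set H_{i,k} ⊆ ℝ^d. By the reduction property [7, Theorem 22.16], finitely many F_σ sets can be shrunk to pairwise disjoint F_σ sets with the same union. We may therefore assume that H_{i,0},…,H_{i,d} are pairwise disjoint for each i. Put $H_k=\bigcup_iH_{i,k}\supseteq R_k$.

Call B × {r} a *k-face* if B ⊆ ℝ^k is a nonempty open box and r ∈ ℚ^{d−k}. The set R_k is comeagre in every k-face. Since H_k is F_σ, Baire's theorem shows that every k-face contains a k-face lying inside H_k. For k ≥ 1, every k-face also contains a (k−1)-face.

Descending from k = d to k = 0, we obtain a point of H₀ ∩ … ∩ H_d. By the pigeonhole principle it lies in H_{i,k} ∩ H_{i,k′} for some i and some k ≠ k′. This contradicts disjointness. ∎

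## 6. Proofs of Theorems C(2) and C(3)

For C(3), the hypothesis and Theorem A(2) show that S is tame. So the closed terms in the basic operations and exp that have value 0 form a c.e. set. Those with nonzero value also form a c.e. set, so the problem is decidable. ∎

For C(2), assume (WS) and fix x. We build a sound first-order theory, c.e. in x, that proves every true equation t(x) = 0.

### The theory

For finite real tuples a and b, put

$$w(a,b)=(a,\exp a,b,\cos b,\sin b),\qquad K(a,b)=\mathbb Q(w(a,b)),$$

$$\delta(a,b)=\operatorname{trdeg}K(a,b)-\dim\operatorname{span}_{\mathbb Q}a-\dim\operatorname{span}_{\mathbb Q}b.$$

Apply (WS) to a basis chosen from a, together with i times a basis chosen from b. This gives δ(a,b) ≥ −N.

Consider the pairs (a,b) of x-computable reals in which a contains the coordinates of x. Among them choose (a⁰,b⁰) with the least value δ₀ of δ. Add constant symbols for its entries.

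From now on, *term* means a closed term that is defined in ℝ. The terms form a set c.e. in x, and their values are uniformly x-computable. Let T consist of the following axioms.

1. The axioms of real closed fields, with ½ + ½ = 1.
2. exp is an injective homomorphism from the additive group to the positive multiplicative group.
3. χ(u) = cos u + i sin u is a homomorphism from the additive group to the unit circle. If χ(u) = 1 and |u| < 1, then u = 0.
4. u·(1/u) = 1 for u ≠ 0; (√u)² = u and exp(log u) = u for u > 0; and sin(arctan u) = u cos(arctan u).
5. All true inequalities t > 0, for terms t.
6. Finitely many equations generating the ideal of polynomial relations of w(a⁰,b⁰) over ℚ.

T is c.e. in x. It holds in ℝ when the partial operations are extended by 0. So it suffices to show that T proves every true equation t = 0, since searching for proofs then enumerates Z(x) from x.

### Settled tuples

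Call a tuple w of terms *settled* if T proves every true equation P(w) = 0 with P an integer polynomial. By axioms 1 and 5 and quantifier elimination, T then proves every true ordered-field statement about w.

There are two ways to extend a settled tuple w by a term s.

**(α)** *If s is transcendental over ℚ(w), then (w,s) is settled.* Indeed, if P(w,s) = 0, then all coefficients of P(w,Y) vanish, and T proves that they do.

**(β)** *If T proves P(w,s) = 0 and P(w,Y) is a nonzero real polynomial, then (w,s) is settled.* Choose a rational open interval I containing s and no other root. By axiom 5, T proves s ∈ I. If Q(w,s) = 0 is true, then

$$\forall Y\in I\ \big(P(w,Y)=0\to Q(w,Y)=0\big)$$

is a true statement about w. So T proves it, and hence proves Q(w,s) = 0.

Call a pair (a,b) of tuples of terms *good* if it extends (a⁰,b⁰), the tuple w(a,b) is settled, and δ(a,b) = δ₀. By axiom 6, (a⁰,b⁰) is good.

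A good pair *captures* a term s if s is algebraic over K(a,b) and (w(a,b),s) is settled. In that case T proves a nontrivial polynomial equation for s over w(a,b). So (β) gives the following.

- The tuple w(a,b) together with finitely many captured terms is settled.
- Captured terms remain captured by good extensions.
- A term is captured if it provably satisfies a nontrivial polynomial equation over w(a,b) and captured terms.

In particular, the captured terms include the entries of w(a,b). They are closed under the basic operations, reciprocals and square roots.

**Claim.** Suppose a good pair (a,b) captures s, and g is one of exp, log, sin, cos, arctan, with g(s) defined. Then some good extension captures g(s).

Write w = w(a,b) and K = K(a,b).

*Exponential and logarithm.* Put z = s or z = log s, respectively. By axiom 4, one of z and exp z is captured. We capture both.

Suppose first that $mz=\sum m_ja_j$ for integers m ≥ 1 and m_j. By axiom 2, this equation is equivalent in T to

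$$(\exp z)^m=\prod(\exp a_j)^{m_j}.$$

After clearing negative powers, one of these two equations is a true polynomial equation in w and a captured term. So T proves it, and hence proves both. Therefore z and exp z are both captured.

Otherwise z is not in the ℚ-span of a. Minimality gives δ((a,z),b) ≥ δ₀, so K(z, exp z) has transcendence degree at least 1 over K. The captured element is algebraic over K. Hence the other element is transcendental, and the degree is exactly 1. By (α), the pair ((a,z),b) is good, and it captures both elements.

*Trigonometric functions.* For sin and cos put z = s. For arctan put z = arctan s. In the latter case T proves

$$(1+s^2)\cos^2z=1,\qquad \sin z=s\cos z.$$

So in all cases either z is captured, or both cos z and sin z are. We capture all three.

Suppose first that $\theta:=mz-\sum m_jb_j$ has value 0, for integers m ≥ 1 and m_j. By axiom 5, T proves |θ| < 1. By axiom 3, the equation θ = 0 is then equivalent in T to

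$$\chi(z)^m=\prod\chi(b_j)^{m_j}.\tag{4}$$

Since inverses on the circle are conjugates, (4) is a pair of real polynomial equations.

- If cos z and sin z are captured, then T proves (4). So it proves θ = 0, and z is captured.
- If z is captured, then T proves θ = 0, and hence (4). The real part of (4) equates the m-th Chebyshev polynomial in cos z with a polynomial in w. So cos z is captured. Then sin z is captured, using sin²z + cos²z = 1.

Otherwise z is not in the ℚ-span of b. As before, minimality shows that K(z, cos z, sin z) has transcendence degree exactly 1 over K.

- If z is captured, then cos z is transcendental over K(z). Adjoin it by (α), and then adjoin sin z by (β).
- If cos z and sin z are captured, then z is transcendental over K(cos z, sin z). Adjoin it by (α).

In both cases (a,(b,z)) is good and captures all three terms. This proves the claim.

By induction on terms, every good pair has a good extension capturing any given term t. If t has value 0, then T proves t = 0, because t belongs to a settled tuple. Hence Z(x) is c.e. in x. Since x was arbitrary, the signature is tame. ∎

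## References

1. V. Brattka, Effective Borel measurability and reducibility of functions, *Math. Log. Quart.* 51 (2005).
2. B. F. Caviness and M. J. Prelle, A note on algebraic independence of logarithmic and exponential constants, *SIGSAM Bull.* 12 (1978).
3. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
4. T. Gärtner and M. Ziegler, Real analytic machines and degrees, *Log. Methods Comput. Sci.* 7(3:11) (2011).
5. A. C. Hansen, On the solvability complexity index, the n-pseudospectrum and approximations of spectra of operators, *J. Amer. Math. Soc.* 24 (2011).
6. G. Jones and T. Servi, On the decidability of the real field with a generic power function, *J. Symbolic Logic* 76 (2011).
7. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
8. T. Kihara, Decomposing Borel functions using the Shore–Slaman join theorem, *Fund. Math.* 230 (2015); arXiv:1304.0698.
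9. P. Lutz, The Solecki dichotomy and the Posner–Robinson theorem are almost equivalent, arXiv:2301.07259.
10. A. Macintyre and A. J. Wilkie, On the decidability of the real exponential field, in *Kreiseliana*, A K Peters, 1996.
11. E. Neumann and A. Pauly, A topological view on algebraic computation models, *J. Complexity* 44 (2018); arXiv:1602.08004.
12. D. B. Posner and R. W. Robinson, Degrees joining to 0′, *J. Symbolic Logic* 46 (1981).
13. D. Richardson, How to recognize zero, *J. Symbolic Comput.* 24 (1997).
14. S. Solecki, Decomposing Borel sets and functions and the structure of Baire class 1 functions, *J. Amer. Math. Soc.* 11 (1998).
15. C. Sorg, Foundational analysis of the solvability complexity index, arXiv:2603.18955.
16. A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, *J. Amer. Math. Soc.* 9 (1996).
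17. B. Zilber, Pseudo-exponentiation on algebraically closed fields of characteristic zero, *Ann. Pure Appl. Logic* 132 (2005).
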